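\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\tL}{\tilde L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cY}{\mathcal Y}
\title{Classical groups without monomial Gelfand models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Klyachko constructed a Gelfand model of $GL_n(q)$ which is monomial, that is, induced from linear characters of subgroups. We prove that the finite unitary, symplectic and orthogonal groups of large dimension $n$ have no monomial model, for any $q$, and not even a model induced from representations of degree less than $q^{cn}$. It follows that the groups $PGL_n(q)$ are the only adjoint groups of Lie type of large rank with a monomial model.
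\end{abstract}
\maketitle

\section{Introduction}
Bernstein, Gelfand and Gelfand \cite{BGG} posed the problem of constructing a \emph{model} of a group, a representation in which every irreducible complex representation occurs exactly once. For a finite group one asks for a \emph{monomial} model, a direct sum of representations induced from linear characters of subgroups. Such models are known for the symmetric groups \cite{IRS,K}, for wreath products and several Weyl groups \cite{APR,B}, and, by a theorem of Caselli \cite{Ca}, for the complex reflection groups $G(r,p,n)$ with $\gcd(p,n)\le 2$. There are also negative results for reflection groups, in which the inducing subgroups are required to have a prescribed form, such as centralizers of involutions \cite{B,M,MZ2,Z}.

For groups of Lie type the basic result is Klyachko's monomial model of $GL_n(q)$ \cite{K,IS}. There are good reasons to look for an analogue for the other classical groups. Like the groups of \cite{Ca}, they are involutory: the sum of their irreducible characters counts twisted square roots. Thiem and Vinroot \cite{TV} extended Klyachko's formula to the unitary groups in odd characteristic, at the price of using Deligne--Lusztig induction. Marberg and Zhang \cite{MZ1,MZ2} asked whether their models of the classical Weyl groups are related to models of $O_n(q)$ and $Sp_n(q)$, as happens in type $A$.

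We show that in large dimension there is no such analogue. Our main result, Theorem \ref{main}, provides absolute constants $c>0$ and $n_0$ with the following property. If $n\ge n_0$, and a model of $GU_n(q)$, $Sp_n(q)$, $O_n^\epsilon(q)$ or $SO_n^\epsilon(q)$ is written as a sum $\bigoplus_i\Ind_{H_i}\rho_i$, then some $\rho_i$ has degree at least $q^{cn}$. Nothing is assumed about $q$ or about the subgroups $H_i$. The same holds for the adjoint groups, so an adjoint group of large rank has a monomial model if and only if it is a projective general linear group. Some bound on the rank is needed, since we also construct a monomial model of $Sp_4(q)$ for even $q$.

The proof computes the character of a model in two ways. As in \cite{Ca}, its values are numbers of square roots. On the other hand, the subgroups $H_i$ are large, and this forces certain elements $x$ to act trivially in the representations $\rho_i$. These elements are defined by primitive prime divisors, a standard device \cite{GPPS}. The fixed points of $x$ then carry a representation of the centralizer of $x$, as in the Brauer construction. We know its character, and we show that no representation of the required form has that character.

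The argument depends on the classification of finite simple groups, and we do not compute $n_0$. It does not decide the problem in small rank, nor for the groups $SL_n(q)$, $SU_n(q)$ and, when $q$ is odd, $\Omega^\epsilon_n(q)$.

We state the results that we quote in \S\ref{prel} and study the inducing subgroups in \S\ref{inertsec}. The symplectic and orthogonal groups, where the idea is easiest to see, are treated in \S\ref{so}, and the unitary groups in \S\ref{un}. In \S\ref{models} we deduce the main theorem, construct the model of $Sp_4(q)$ and propose a conjecture for small rank.

\section{Notation and preliminaries}\label{prel}
Throughout, $q=p^f$ with $p$ prime, and $\lg=\log_q$. The letter $C$ denotes a positive absolute constant which may change from line to line, and the constants implied by $O(\cdot)$ are absolute. ``Large'' means larger than a constant independent of $q$. For a finite group $G$ we write $k(G)$ for the number of conjugacy classes and $\vartheta_G$, or just $\vartheta$, for the sum of the irreducible characters.

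A \emph{bundle} for $G$ is a complex representation $E=\bigoplus_{v\in X}E_v$, where $X$ is a finite $G$-set and the \emph{fibres} $E_v$ are nonzero subspaces with $gE_v=E_{gv}$. Its \emph{rank} is the largest dimension of a fibre. If $H$ is the stabilizer of $v$ and $\rho$ is its representation on $E_v$, then the orbit of $v$ contributes the summand $\Ind_H^G\rho$ to $E$. From now on a \emph{model} is a bundle with character $\vartheta$, so the monomial models are those of rank one.

We call $x\in G$ \emph{inert} if it acts trivially on $E_v$ for every $v$ in its fixed point set $X^x$. We put $E(x)=\bigoplus_{v\in X^x}E_v$, which is a bundle for $C_G(x)$.

\begin{lem}\label{bundle}
Let $E$ be a bundle for $G$.
\begin{enumerate}
\item Let $\omega$ be a linear character of a subgroup $K$. The $\omega$-eigenspace of $K$ is a bundle, of no larger rank, for every subgroup that normalizes $K$ and fixes $\omega$. In particular, a model of $G$ gives a model of no larger rank of every quotient of $G$.
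\item If $x$ is inert and $g\in C_G(x)$ has order prime to that of $x$, then the trace of $xg$ on $E$ equals the trace of $g$ on $E(x)$.
\item If $E$ is a model and $\pi$ is the character of a summand $\Ind_H^G\rho$, then $\langle\pi,\pi\rangle\le k(G)$ and $|\pi(y)|^2\le k(G)|C_G(y)|$ for all $y\in G$. In particular, $|H|^2\ge |G|/k(G)$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), take as fibres the nonzero eigenspaces in the sums of the $E_v$ over the $K$-orbits. Frobenius reciprocity bounds their dimensions. Part (2) holds because $X^{xg}=X^x\cap X^g$. In (3) the character $\pi$ is multiplicity free, so we can apply the Cauchy--Schwarz inequality and column orthogonality.
\end{proof}

If $y\in H$ and $\rho$ is trivial on all of $y^G\cap H$, the formula for an induced character gives
\begin{equation}\label{ind}
\Ind_H^G\rho\,(y)\ \ge\ \frac{|G|\,|y^G\cap H|}{|H|\,|y^G|}\ \ge\ \frac{|C_G(y)|}{|C_H(y)|}.
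\end{equation}

Let $V$ be a space of dimension $n$, with a nondegenerate Hermitian form over $\F=\F_{q^2}$, or a nondegenerate alternating or quadratic form over $\F=\F_q$. A quadratic form is assumed to have nondegenerate polar form. This loses nothing, because $O_{2m+1}(q)\cong Sp_{2m}(q)$ for even $q$. The words isotropic and nondegenerate always refer to the sesquilinear form.

Let $\Delta$ be $GU(V)$ in the Hermitian case and the group of similitudes otherwise. We write $\mu$ for the multiplier and $Z$ for the group of scalars in $\Delta$. The group $SO(V)$ is the kernel of the determinant on $O(V)$, or of the Dickson invariant if $q$ is even, and $\Omega(V)$ is its derived group. Let $\Gamma$ be one of
$$GU(V),\quad Z\cdot Sp(V),\quad CSp(V),\quad Z\cdot O(V),\quad Z\cdot SO(V),\quad CSO(V),$$
where $CSp(V)=\Delta$ and $CSO(V)$ is the group of proper similitudes. Until \S\ref{models} we put $G=\Gamma/Z$. We regard bundles and characters of $G$ as bundles and characters of $\Gamma$, and we take stabilizers in $\Gamma$.

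If all the Frobenius--Schur indicators of a group, twisted by an automorphism $\iota$ with $\iota^2=1$, are equal to $1$, then $\vartheta(y)=\#\{g: g\,\iota(g)=y\}$; see \cite{BG,KM}. This hypothesis is known for all our groups. It is proved in \cite{TV} for $GU_n(q)$, in \cite{G,TaV,V1} for the other isometry groups with $q$ odd, and in \cite{V2,V3} for even $q$. For the adjoint groups see \cite[Theorem 10.1]{V3}. We use these results in the following form.

\begin{thm}\label{roots}
If $V$ is Hermitian and $y\in GU(V)$, then $\vartheta_{GU(V)}(y)$ is the number of semilinear anti-isometries $J$ of $V$ with $J^2=y$.

Otherwise there is a coset $\cC$ of $\Gamma$ in $\Delta$ such that
$$\vartheta_G(y)=\frac1{q-1}\,\#\{u\in\cC: u^2\in Zy\}\qquad(y\in\Gamma).$$
The coset $\cC$ contains an isometry, except when $\Gamma=Z\cdot Sp(V)$ and $q\equiv3\bmod 4$. In that case $\cC=\Delta\setminus\Gamma$.
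\end{thm}

By \cite[Theorem 1.1]{FG} we have $k(G)\le q^{O(n)}$ in all cases, and $k(G)\le 27.2\,q^{n-1}$ if $V$ is Hermitian. We also need three results on linear groups. Recall that a component of a group is a quasisimple subnormal subgroup.

\begin{thm}[\cite{Co}]\label{collins}
Let $R$ be a finite linear group of degree $n\ge71$ in characteristic $p$, with $O_p(R)=1$. Let $R_1$ be the product of its components of Lie type in characteristic $p$. Then $R$ has an abelian normal subgroup $A$ with $|R:AR_1|\le n^4(n+2)!$.
\end{thm}

\begin{thm}[\cite{FT}, see {\cite[\S5.3]{KL}}]\label{ft}
Suppose that a nonabelian simple group is a quotient of a finite subgroup of $GL_D(\mathbb C)$. Then it has a nontrivial complex projective representation of degree at most $D$, or it embeds in $Sp_{2m}(2)$ for some $m$ with $2^m\le D$.
\end{thm}

The last statement follows from Aschbacher's theorem \cite{A}, the orders of the geometric subgroups \cite[Chapter 4]{KL}, and Liebeck's bound for the other subgroups \cite{L}.

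\begin{thm}\label{asch}
Let $W$ be a nondegenerate space of large dimension $d$ with isometry group $I$, and let $R$ be an irreducible group of similitudes of $W$.
\begin{enumerate}
\item If $|R|\ge|I|^{9/10}$, then $R$ contains the derived group of $I$, or $W$ is symplectic, $q$ is even and $R$ has a normal subgroup $\Omega_d^\pm(q)$.
\item Suppose that $W$ is Hermitian, $R\le I$ and $|R|\ge|I|^{2/5}$. Then $R$ contains $SU(W)$; or $R$ preserves a decomposition of $W$ into two subspaces of dimension $d/2$ which are totally isotropic or mutually orthogonal; or $W=W_0\otimes_{\F_q}\F_{q^2}$ and $R$ normalizes $Sp(W_0)$ or $\Omega(W_0)$.
\end{enumerate}
\end{thm}

\section{Inert elements}\label{inertsec}
Let $n$ be large, let $e$ be an integer with $n\le7e$, and put $Q=q^e$. By Zsigmondy's theorem there is a prime $\ell$ modulo which $p$ has order $2ef$. Then $\ell>2ef$ and $\ell$ divides $Q+1$. The nontrivial irreducible $\F$-modules of a group of order $\ell$ have dimension $a$, where $a=2e$ if $\F=\F_q$ and $a=e$ if $\F=\F_{q^2}$.

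The \emph{blocks} of an element of order $\ell$ are its nontrivial composition factors on $V$. An isometry $x$ of order $\ell$ is \emph{of type $m$} if it has $m$ blocks and its fixed space $V^x$ has dimension at most $13$. The aim of this section is to show that elements of types $2$ and $3$ are inert in every model of small rank.

Let $H\le\Delta$. Let $R$ be the group that $H$ induces on the direct sum of the composition factors of $V$, and let $R_W$ be the group induced on one factor $W$. Then $O_p(R)=1$, and the kernel of $H\to R$ is a $p$-group.

For a component $S$ of $R$ of Lie type in characteristic $p$, let $r_S$ be the rank of its algebraic group and $q_S$ the order of its field, and put $w_S=r_S\lg q_S$. Fix $\delta>0$, and call $S$ \emph{big} if $r_S\ge\delta n$ and $w_S\ge\delta n$. Let $L$ be the product of the big components, and let $\tL$ be the last term of the derived series of the preimage of $L$ in $H$. The group $\tL$ is normal in $H$ and maps onto $L$. It contains every $p'$-element of $H$ whose image lies in $L$.

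\begin{lem}\label{big}
If $n$ is large in terms of $\delta$, the following hold.
\begin{enumerate}
\item $\lg|R:L|\le C\delta n^2$.
\item Let $\mathcal W$ be a set of composition factors such that $L$ acts nontrivially on each member of dimension at least $a$. Let $\bar R$ and $\bar L$ be the groups induced by $R$ and $L$ on the sum of the members of $\mathcal W$. Then $\ell$ does not divide $|\bar R:\bar L|$.
\item Every complex representation of $H$ of degree less than $q^{\delta n/C}$ is trivial on $\tL$.
\end{enumerate}
\end{lem}
\begin{proof}
We use three standard facts about the groups $S$. First, $\lg|S/Z(S)|\le Cr_Sw_S$. Second, $S/Z(S)$ has a cyclic $p'$-subgroup of order at least $q^{w_S/C}$. Third, the nontrivial absolutely irreducible $S$-modules in characteristic $p$ have dimension at least $\max(r_S,2)$.

An abelian $p'$-subgroup of $GL_n(\F)$ has order at most $q^{2n}$. The preimages of the cyclic subgroups above generate such a group, so $\sum_Sw_S\le Cn$. An absolutely irreducible module for a product of components is a tensor product, whose dimension is at least the sum of the dimensions of its nontrivial factors. Hence $\sum_Sr_S\le n$.

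(1) The sum of $r_Sw_S$ over the components which are not big is at most $\delta n(\sum w_S+\sum r_S)\le C\delta n^2$. The groups $A$ and $Z(R_1)$ of Theorem \ref{collins} are abelian $p'$-groups, so that theorem gives the result.

(2) There are at most $1/\delta$ big components. Each is a classical group with $\lg q_S\le C/\delta$, so $q_S=p^j$ with $j<ef$. Therefore $\ell$ divides neither $j$ nor $q_S^2-1$, and it does not divide $|\mathrm{Out}(\bar L)|$. It remains to see that no element $y\in\bar R$ of order $\ell$ centralizes $\bar L$. Such an element acts nontrivially on some $W\in\mathcal W$ of dimension at least $a$. By Clifford's theorem $W$ is, over $\bar\F$, a sum of at most $1/\delta$ irreducible $L$-modules. So the commutant of $L$ on $W$ has dimension at most $\delta^{-2}$, whereas $y$ generates a subalgebra of dimension at least $a$.

(3) If a representation is nontrivial on $\tL$, then the image of $\tL$ has a quotient $S/Z(S)$ with $S$ big. By \cite{LS}, the nontrivial complex projective representations of this group have degree at least $q^{w_S/C}$. It also has an abelian subgroup of odd order at least $q^{w_S/C}$, namely a $p'$-subgroup if $p=2$ and a $p$-subgroup otherwise. So it embeds in $Sp_{2m}(2)$ only if $2^{2m}\ge q^{w_S/C}$. Now apply Theorem \ref{ft}.
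\end{proof}

We fix $\delta$ so that $C\delta<1/80$ in part (1). We then fix $c\le1/30$ so that part (3) applies to degrees less than $q^{cn}$. A model of $G$ is \emph{small} if its rank is less than $q^{cn}$. Its rank is then also less than $Q^{1/4}$.

\begin{prop}\label{inert}
Let $E$ be a small model of $G$, let $x$ be of type $m\in\{2,3\}$, and let $H$ be the stabilizer of a point of $X^x$. Then $L$ acts nontrivially on every composition factor of $V$ on which $x$ does, and $x\in\tL$. In particular, $x$ is inert.
\end{prop}
\begin{proof}
Call a composition factor \emph{long} if it contains a block of $x$. The other factors have total dimension at most $13$. By Lemma \ref{big}(2) and (3), it is enough to show that $L$ acts nontrivially on each long factor.

Put $\beta=e^2$ if $V$ is Hermitian and $\beta=2e^2$ otherwise. Up to terms $O(n)$, the similitude group of a nondegenerate factor with $b$ blocks has order $q^{b^2\beta}$, and the general linear group of a factor with one block has order $q^{2\beta}$. Lemma \ref{bundle}(3) gives
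$$\lg|H|\ge m^2\beta/2-O(n).$$
We have $\beta>n^2/20$. So if $L$ is trivial on a factor $W$, then $\lg|R_W|<\beta/4$ by Lemma \ref{big}(1).

Let $U$ be a maximal $H$-invariant totally isotropic subspace. Then $U^\perp/U$ is an orthogonal sum of nondegenerate irreducible $H$-modules. The kernel of $H\to R$ lies in the unipotent radical of the parabolic subgroup defined by a composition series of $U$.

Suppose first that $U$ has no long factor. Then this kernel has order $q^{O(n)}$, so $\lg|R|\ge m^2\beta/2-O(n)$. The numbers of blocks in the long factors form a partition of $m$. The partition $(1,1,1)$ is impossible, since $3\beta<9\beta/2$. For each of $(2)$, $(1,1)$, $(3)$ and $(2,1)$, subtracting the largest possible contribution of the other factor gives $\lg|R_W|\ge\beta/2-O(n)$ for every long $W$. So $L$ is nontrivial on $W$.

Suppose now that $U$ has a long factor $W$. It contains one block, and so does the dual factor $W^*$ in $V/U^\perp$. If $m=3$ there is one more long factor $W_1$, which lies in $U^\perp/U$. The unipotent radical has order $q^{(m^2-m)\beta/2+O(n)}$. The action on $W^*$ is determined by the action on $W$ and the multiplier. Hence $\lg|R_W|\ge\beta-O(n)$ if $m=2$, and $\lg|R_W|\ge 9\beta/2-3\beta-\beta-O(n)$ if $m=3$. In both cases $L$ is nontrivial on $W$ and on $W^*$.

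Finally let $m=3$ and suppose that $L$ is trivial on $W_1$. By Lemma \ref{big}(2) for $\{W\}$, the group $\tL$ has an element $y$ of order $\ell$. It has two blocks, one in $W$ and one in $W^*$. Any conjugate of $y$ in $H$ is also trivial on $W_1$, since it has the same number of blocks in $W$ as in $W^*$, and each long factor has room for only one. By Lemma \ref{big}(2), applied to all the factors except $W_1$, such a conjugate lies in $\tL$. So it acts trivially on the fibre. Now \eqref{ind} and Lemma \ref{bundle}(3) give
$$|C_H(y)|\ge\big(|C_G(y)|/k(G)\big)^{1/2}\ge q^{\beta/2-O(n)},$$
because $\dim V^y\ge a$. On the other hand, $C_H(y)$ induces on $[V,y]$ a group of order $q^{O(n)}$. On $V^y$ it preserves a filtration in which one quotient is $W_1$ and the others have total dimension $O(1)$. So $\lg|C_H(y)|\le\lg|R_{W_1}|+O(n)\le\beta/4+O(n)$, a contradiction.
\end{proof}

\section{The case of symplectic and orthogonal groups}\label{so}
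In this section $\F=\F_q$. We choose $x$ so that its centralizer contains $SU_2(Q)$ or $SU_3(Q)$. The characters that we obtain will be excluded by the following lemma.

\begin{lem}\label{rankone}
Let $Q$ be large, and let $E$ be a nonzero bundle for $S=SU_m(Q)$ of rank less than $Q^{1/4}$. Assume that $m=2$ and $\dim E\le Q^{5/4}$, or that $m=3$, $Q$ is even and $\dim E<Q^4-Q^3+Q^2$. Then every $p$-element of $S$ has positive trace on $E$.
\end{lem}
\begin{proof}
It is enough to show that each stabilizer $K$ contains a Sylow $p$-subgroup $P$ of $S$, and that the $p$-elements of $K$ act trivially on the fibre. This is clear if $K=S$, whose nontrivial irreducible representations have degree at least $(Q-1)/2$.

Let $K\neq S$. We have $|K|>Q^{7/4}/2$ if $m=2$, and $|K|>|GU_2(Q)|>Q^4$ if $m=3$. By the lists of maximal subgroups \cite[Tables 8.1 and 8.5]{BHR}, $K$ lies in a Borel subgroup. So $K=P_0\rtimes T_0$, with $P_0\le P$ and $T_0$ a cyclic $p'$-group. The quotient $P/P'$ is the additive group of $\F_Q$ or $\F_{Q^2}$, on which $T_0$ acts by multiplications, with kernel of order at most $3$. Let $\F_s$ be the field that these multiplications generate.

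The image of $P_0$ in $P/P'$ is an $\F_s$-subspace. If it were zero we would have $|K|<|P|$. If it were any other proper subspace we would have $|K|\le(|P|/s)\cdot3s=3|P|$. Since $|P|$ is $Q$ or $Q^3$, both are impossible, and $P_0=P$. It follows that $|T_0|>Q^{3/4}/2$. Each nontrivial linear character of $P$ has at least $|T_0|/3$ conjugates under $K$, and the nonlinear irreducible characters of $P$ have degree $Q$. So $P$ acts trivially on the fibre.
\end{proof}

Let $Y=\F_{Q^2}^m$ with a nondegenerate Hermitian form. Taking traces makes $Y$ a symplectic or quadratic space over $\F_q$, and if $n-2me\ge2$ we can write $V=Y\perp V_0$. Let $x$ act on $Y$ as a scalar of order $\ell$, and trivially on $V_0$. We will have $\dim V_0\le11$, so $x$ is of type $m$ and $\ell$ does not divide the order of the similitude group of $V_0$.

The similitudes commuting with $x$ are the pairs $(u_1,u_0)$ with equal multipliers, where $u_0$ is a similitude of $V_0$ and $u_1$ is an $\F_{Q^2}$-linear similitude of the Hermitian form. The elements $u_1$ lie in a connected algebraic group, so they are proper in the orthogonal case. Hence whether $(u_1,u_0)$ lies in $\cC$ depends only on $u_0$, and we then write $u_0\in\cC_0$. If $g$ commutes with $x$ and has order prime to $\ell$, and $u^2\in Zxg$, then $x$ is a power of $u$. So all the square roots that we have to count are pairs of this kind.

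\begin{prop}\label{even}
If $q$ is even and $n$ is large, then $G$ has no small model.
\end{prop}
\begin{proof}
Take $m=3$ and $\dim V_0\in\{2,4,6\}$. Here $\Delta$ is the direct product of $Z$ and the isometry group, so we may work with isometries only. Let $G_0$ be the group of isometries of $V_0$ which lie in $\Gamma$. The isometries in $\cC_0$ form a coset of $G_0$, and their squares lie in $G_0$.

Let $E$ be a small model, and let $E'$ be the space of $G_0$-invariants in $E(x)$. It is a bundle for $SU_3(Q)$. By Proposition \ref{inert}, Lemma \ref{bundle} and Theorem \ref{roots}, the trace on $E'$ of a $2$-element $g\in SU_3(Q)$ is
$$\frac1{|G_0|}\sum_{g_0\in G_0}\vartheta(xgg_0)=\#\{u_1\in GU_3(Q):u_1^2=xg\}.$$
Since $x$ is a scalar of odd order, this is the number of square roots of $g$ in $GU_3(Q)$. The involutions of this group are its $(Q^3+1)(Q-1)$ transvections, so $\dim E'=Q^4-Q^3+Q$. The group has no element of order $8$, so an element of order $4$ has trace $0$ on $E'$. This contradicts Lemma \ref{rankone}.
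\end{proof}

For odd $q$ the obstruction can already be seen in $SO_n(q)$ with $n$ odd. The computation below shows that, for a suitable $2$-element $z$, the element $xz$ has more square roots than $x$. But if $x$ is inert, then $\vartheta(xz)\le\dim E(x)=\vartheta(x)$. For the other groups the inequality between these two numbers may be reversed, and we also use a unipotent element.

\begin{prop}\label{odd}
If $q$ is odd and $n$ is large, then $G$ has no small model.
\end{prop}
\begin{proof}
Take $m=2$, with $e$ odd and $4\le\dim V_0\le11$. The centre of $GU_2(Q)$ is cyclic of order $Q+1$. Let $\omega$ be its quadratic character and $A$ its Sylow $2$-subgroup. Let $\eta$ be the quadratic character of $\F_q^*$.

Let $z\in A$, $\epsilon=\pm1$ and $\mu\in\F_q^*$, and let $g\in SU_2(Q)$ be unipotent. We count the similitudes $u_1$ with multiplier $\mu$ and $u_1^2=\epsilon\mu xzg$. There is $\alpha\in\F_{Q^2}$ with $\alpha^2=\epsilon\mu xz$. Since $e$ is odd,
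$$\alpha^{Q+1}=(\epsilon\mu xz)^{(Q+1)/2}=s\mu,\qquad\text{where } s=\omega(z)\omega(\epsilon)\eta(\mu).$$
So $u_1=\alpha t$, where $t^2=g$ and $t$ has multiplier $s$.

Let $g=1$. If $s=1$, then $t=\pm1$ or $t$ is the reflection in one of the $Q^2-Q$ nonisotropic lines. If $s=-1$, then the eigenspaces of $t$ are one of the $Q^2+Q$ ordered pairs of distinct isotropic lines. In both cases there are $Q^2+1-s(Q-1)$ solutions. If $g\ne1$, then $\pm t$ is the unipotent square root of $g$, and there are $1+s$ solutions.

Let $E$ be a small model, and let $E'$ be the $\omega$-eigenspace of $A$ in $E(x)$. It is a bundle for $SU_2(Q)$. For a unipotent isometry $g_0$ of $V_0$ put
$$\kappa(g_0)=\frac1{q-1}\sum_{(u_0,\epsilon)}\omega(\epsilon)\,\eta(\mu(u_0)),$$
where the sum is over $u_0\in\cC_0$ and $\epsilon=\pm1$ with $u_0^2=\epsilon\mu(u_0)g_0$. In Theorem \ref{roots} the condition $u^2\in Zy$, for an isometry $y$, means that $u^2=\pm\mu(u)y$. By Proposition \ref{inert}, Lemma \ref{bundle} and the count above, the trace of $gg_0$ on $E'$ is
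\begin{equation}\label{trace}
\frac1{|A|}\sum_{z\in A}\omega(z)\vartheta(xzgg_0)=
\begin{cases}-(Q-1)\kappa(g_0)&\text{if }g=1,\\ \kappa(g_0)&\text{if }g\ne1.\end{cases}
\end{equation}

We claim that $\kappa(g_0)\neq0$ for some $g_0$. Suppose first that $\cC$ contains an isometry, and let $g_0$ be regular unipotent. It has one Jordan block, or two blocks of sizes $\dim V_0-1$ and $1$. A semisimple similitude commuting with $g_0$ is therefore a scalar in $\F_q^*$ times an isometry of order at most $2$. So in every term of the sum $\mu(u_0)$ is a square and $\epsilon=1$. The sum is not empty: take the unipotent square root of $g_0$, multiplied if necessary by the reflection in the block of size $1$.

In the remaining case $\Gamma=Z\cdot Sp(V)$ and $Q\equiv q\equiv3\bmod4$. Then $\omega(-1)=1$ and $\eta(\mu(u_0))=-1$, so every term is $-1$. For $g_0=1$ the sum contains the involutions with multiplier $-1$. This proves the claim.

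Thus $E'\ne0$. By \eqref{trace} we have $\dim E'=-(Q-1)\kappa(1)$, so $\kappa(1)<0$. Also $|\kappa(1)|\le q^{O(1)}$, so $\dim E'\le Q^{5/4}$. A nontrivial unipotent element of $SU_2(Q)$ has the negative trace $\kappa(1)$ on $E'$, which contradicts Lemma \ref{rankone}.
\end{proof}

\section{The case of unitary groups}\label{un}
In this section $\Gamma=GU(V)$, and $h$ is the Hermitian form.

\begin{prop}\label{unitary}
If $n$ is large, then $G$ has no small model.
\end{prop}

Here the contradiction will come from the fixed space of $x$, and it needs a closer description of the stabilizers.

Choose an odd $e$ with $n-2e\in\{2,3,12,13\}$. Write $V=Y_1\perp Y_2\perp V'$, where $Y_1$ and $Y_2$ are copies of $\F_{Q^2}$ with the form $\mathrm{tr}_{\F_{Q^2}/\F_{q^2}}(vw^Q)$. Let $z\in\F_{Q^2}$ have order $\ell$, and put
$$x_1=(z,z^{-1},1),\qquad x'=(z,z,1).$$
Both elements are of type $2$. Since $e$ is odd, $z$ and $z^{-1}=z^Q$ are not conjugate over $\F_{q^2}$, so the two blocks of $x_1$ are not isomorphic.

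If $\dim V'>3$, let $x_2$ be the isometry of $V'$ constructed like $x_1$ with $5$ in place of $e$, and let $\ell_2$ be its prime order. Otherwise let $x_2=1$. Put $x=x_1x_2$, $V_0=V^x$ and $G_0=GU(V_0)$. Then $\dim V_0$ is $2$ or $3$, and $|G_0|$ is prime to the order of $x$. The nontrivial composition factors of $x$ are nondegenerate and pairwise nonisomorphic. So every $x$-invariant totally isotropic subspace lies in $V_0$.

The isometries $(\alpha,\alpha^Q,1)$ with $\alpha^{Q+1}=1$ form a cyclic group contained in $\F_q[x_1]$. Let $t$ generate its Sylow $2$-subgroup.

\begin{lem}\label{values}
We have $\vartheta(x')=0$ and $\vartheta(xt)=\vartheta(x)$. The function $g\mapsto\vartheta(xg)$ on $G_0$ is a positive multiple of the sum of the irreducible characters of $G_0$ with $-1$ in their kernel.
\end{lem}
\begin{proof}
By Theorem \ref{roots}, $(q+1)\vartheta(y)$ is the number of pairs $(\zeta,J)$, where $\zeta\in Z$ and $J$ is a semilinear anti-isometry with $J^2=\zeta y$. Such a $J$ commutes with the $\ell$-part of $y$. Being semilinear, it takes a block with eigenvalue $z$ to a block with eigenvalue $z^{-1}$. So there is no such $J$ for $y=x'$.

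Let $y=xt^ig$ with $g\in G_0$. Then $J$ commutes with $x_1$, $x_2$ and $t$, and it interchanges $Y_1$ and $Y_2$. On $Y_1\perp Y_2$ it also commutes with $J^2=\zeta x_1t^i$. Hence it commutes with $\zeta$, which means that $\zeta^2=1$. For such a $\zeta$ there are $Q+1$ choices for the map $Y_1\to Y_2$, and each determines the map $Y_2\to Y_1$. The blocks of $x_2$, if any, give a factor $q^5+1$ in the same way. So $\vartheta(y)$ is a positive constant times $\sum_{\zeta^2=1}\vartheta_{G_0}(\zeta g)$.
\end{proof}

Assume from now on that $E$ is a small model. Let $H$ be the stabilizer of a point of $X^x$, let $\rho$ be its representation on the fibre, and let $R$, $L$, $\tL$ be as in \S\ref{inertsec}. Let $U$ be a maximal $H$-invariant totally isotropic subspace. It lies in $V_0$, so $j=\dim U$ is $0$ or $1$.

If $j=1$, write the stabilizer of $U$ as $P=N\rtimes M$, where $M=GL(U)\times GU(U^\perp/U)$. In suitable coordinates $N$ consists of the pairs $(w,s)\in(U^\perp/U)\times\F$ with $s+s^q+h(w,w)=0$, and
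$$(w,s)(w',s')=(w+w',\,s+s'-h(w,w')).$$
The centre $Z(N)$ is the group of transvections along $U$, so it is contained in $G_0$.

\begin{lem}\label{structure}
We have $U^\perp/U=W\perp V_1$ and $W=W_0\otimes\F_{q^2}$, where $L$ is $Sp(W_0)$ or $\Omega(W_0)$. Moreover $x\in\tL$, and one of the following holds.
\begin{enumerate}
\item[(a)] $j=0$, $L=Sp(W_0)$ and $\dim V_1\le1$.
\item[(b)] $j=0$, $L=\Omega(W_0)$ and $V_1=0$.
\item[(c)] $j=1$ and $Z(N)\le\tL$.
\item[(d)] $j=1$, $Z(N)\not\le\tL$, $q$ is even, $L=Sp(W_0)$, $V_1=0$, and the image of $\tL\cap N$ in $N/Z(N)=W$ is $W_0$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma \ref{bundle}(3) and the bound on $k(G)$,
\begin{equation}\label{size}
\lg|H|\ge n(n-1)/2-O(1).
\end{equation}
In particular $\lg|R|\ge2e^2-O(n)$. The element $x'$ is inert and $\vartheta(x')=0$, so $x'$ has no fixed point on $X$. Thus $H$ contains no conjugate of $x'$.

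Suppose that a subgroup of index at most $2$ in $H$ has two nondegenerate composition factors $W_1,W_2$ in $U^\perp/U$, each containing one block of $x_1$. By Theorem \ref{asch}(1), the group that it induces on $W_i$ contains $SU(W_i)$. The elements acting trivially on all the other factors induce on $W_i$ a normal subgroup of order at least $q^{e^2-O(n)}$, which therefore also contains $SU(W_i)$. So $H$ has an element of order $\ell$ with the same characteristic polynomial as $x'$. This element is conjugate to $x'$, a contradiction.

Hence one composition factor $W$ contains both blocks of $x_1$. We apply Theorem \ref{asch}(2) to $R_W$. If $R_W$ contains $SU(W)$, then $H$ again contains a conjugate of $x'$. A decomposition into two orthogonal halves has just been excluded. A decomposition into two totally isotropic halves is impossible, because $x$ has odd order and would preserve them. So $R_W$ normalizes $Sp(W_0)$ or $\Omega(W_0)$.

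Up to scalars, $R_W$ is then an irreducible group of similitudes of $W_0$. By Theorem \ref{asch}(1) it has a normal subgroup $Sp(W_0)$ or $\Omega(W_0)$. The index of this subgroup is $q^{O(1)}$, and its prime factors divide $2(q^2-1)$. The group $L$ is nontrivial on $W$ by Proposition \ref{inert} and trivial on the other factors, so it is this normal subgroup.

Put $d=\dim W$ and $r=\dim V_1$. Let $\epsilon=1$ if $L=Sp(W_0)$ and $\epsilon=0$ otherwise. If $j=1$, the image of $H\cap N$ in $W\perp V_1$ is an $L$-invariant subgroup. So it is the sum of a subgroup of $V_1$ and an $L$-invariant subgroup $B$ of $W$. As an $\F_pL$-module $W_0$ is irreducible, with endomorphism ring $\F_q$. After replacing $W_0$ by a scalar multiple we may therefore assume that $B$ is $0$, $W_0$ or $W$. Write $|B|=q^{bd}$, and put $b=0$ if $j=0$. Then
$$\lg|H|\le d(d-1)/2+(b+\epsilon)d+O(1).$$
Since $n=d+r+2j$, comparison with \eqref{size} gives
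$$r+2j\le b+\epsilon,\qquad b\le2j.$$
So $r\le1$. It follows that $\ell_2$ does not divide $|R:L|$, and hence $x_2\in\tL$. Also $x_1\in\tL$ by Proposition \ref{inert}.

If $j=0$ we obtain (a) or (b). Let $j=1$. The group $\tL\cap N$ contains $[H\cap N,\tL]$, so its image contains $B$. Its commutators include the elements $(0,h(w,w')-h(w',w))$ with $w,w'\in B$. These fill $Z(N)$ if $b=2$. If $b=1$, then $\epsilon=1$ and $r=0$, and the restriction of $h$ to $W_0$ is a multiple of the alternating form. So the commutators also fill $Z(N)$ if $q$ is odd. This leaves (d).
\end{proof}

We exclude cases (b) and (d) by showing that $\Ind_H^\Gamma\rho$ would not be multiplicity free. The reason is that orthogonal groups contain many involutions.

\begin{lem}\label{count}
Let $W_0$ be a quadratic space of large dimension $d$ over $\F_q$, and let $W=W_0\otimes\F_{q^2}$ carry the Hermitian extension of the polar form. For even $i$ with $0<i<d/2$, let $\cY_i$ be the conjugacy class of involutions $y\in GU(W)$ such that $y-1$ has rank $i$. Then $\cY_i\cap O(W_0)\subseteq SO(W_0)$, and
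$$|\cY_i|\le Cq^{2i(d-i)},\qquad|\cY_i\cap O(W_0)|\ge q^{i(d-i)}/C.$$
\end{lem}
\begin{proof}
The inclusion holds because $i$ is even. The centralizer of $y$ in $GU(W)$ has order $|GU_i(q)||GU_{d-i}(q)|$ if $q$ is odd, and $q^{i(2d-3i)}|GU_i(q)||GU_{d-2i}(q)|$ if $q$ is even. This gives the first inequality. For odd $q$ the second follows by counting the nondegenerate subspaces of dimension $i$ in $W_0$.

Let $q$ be even, and let $\varphi$ be the quadratic form. There are at least $q^{i(d-i)-i(i-1)/2}$ totally isotropic subspaces $I\subseteq W_0$ of dimension $i$. On $I$ the form $\varphi$ is the square of a linear form $\lambda$. Choose one of the at least $q^{i(i-1)/2}/C$ nondegenerate alternating forms on $I$, and add $\lambda\otimes\lambda$ to it. The result is a nondegenerate symmetric form $\chi$ with $\chi(w,w)=\varphi(w)$. For $v\in W_0$ define $w_v\in I$ by $\chi(w_v,w)=h(v,w)$ for all $w\in I$. Then $v\mapsto v+w_v$ belongs to $\cY_i\cap O(W_0)$, and it determines $I$ and $\chi$.
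\end{proof}

Suppose that the sets $\cY_i$ embed as distinct conjugacy classes in a group $D$. Let $K\le D$ contain the image of $SO(W_0)$, and let $\tau$ be a representation of $K$ which is trivial on every $\cY_i\cap K$. Then \eqref{ind} and Lemma \ref{count} give
\begin{equation}\label{norm}
\langle\Ind_K^D\tau,\Ind_K^D\tau\rangle\ \ge\ \sum_i\frac{|D|\,|\cY_i\cap K|^2}{|K|^2\,|\cY_i|}\ \ge\ \frac{d\,|D|}{C\,|K|^2}.
\end{equation}

\begin{lem}\label{exclude}
Cases \textup{(b)} and \textup{(d)} of Lemma \ref{structure} do not occur.
\end{lem}
\begin{proof}
Let $\pi$ be the character of $\Ind_H^\Gamma\rho$. We show in both cases that $\langle\pi,\pi\rangle\ge nq^{n-1}/C$. For large $n$ this exceeds $k(G)$, contrary to Lemma \ref{bundle}(3).

\emph{Case} (b). Lemma \ref{structure} holds at every point of $X^x$, so $x$ is inert. Since $\vartheta(xt)=\vartheta(x)$, the element $t$ acts trivially on $E(x)$. Thus $t\in H$ and $\rho(t)=1$. As $t\in\F_q[x_1]$ and $x_1\in\Omega(W_0)$, we have $t\in O(W_0)$. If $q$ is odd, $t$ generates the Sylow $2$-subgroup of a cyclic torus of order $Q+1$ in $SO^-_{2e}(q)$, so it has nontrivial spinor norm. For every $q$ it follows that $H$ contains $SO(W_0)$ and that $\rho$ is trivial on it.

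Each element of $H$ is a scalar multiple of a similitude of $W_0$, so $|H/Z|\le|O(W_0)|\le Cq^{n(n-1)/2}$. An element of $\cY_i\cap H$ has the eigenvalue $1$ with multiplicity more than $n/2$. It therefore preserves $W_0$ and has multiplier $1$, so it lies in $SO(W_0)$. For the same reason the $\cY_i$ embed as distinct classes in $G$. Now \eqref{norm}, with $D=G$ and $K=H/Z$, gives the required bound, because $|G|\ge q^{n^2-1}/2$.

\emph{Case} (d). Here $d=n-2$, and $h$ restricts to an $\F_q$-valued alternating form on $W_0$. The preimage of $W_0$ in $N$ is the abelian group $A=\{(w,s):w\in W_0,\ s\in\F_q\}$. Choose a nontrivial character $\psi$ of $Z(N)=\F_q$ which is trivial on $\tL\cap Z(N)$. Its extensions to $A$ are the characters
$$(w,s)\mapsto\psi(s+\varphi(w)),$$
where $\varphi$ runs over the $q^d$ quadratic forms on $W_0$ with polar form $h$. The group $N/A$ permutes them simply transitively.

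Since $A=(\tL\cap N)Z(N)$, one of these extensions is trivial on $\tL\cap N$, and it is fixed by $\tL$. Let $\varphi$ be its quadratic form, and let $H^+$ be its stabilizer in $N\rtimes Sp(W_0)$. Both $H^+$ and its subgroup $\tL Z(N)$ meet $N$ in $A$ and map onto $Sp(W_0)$. So $H^+=\tL Z(N)$, and $H$ normalizes $H^+$. Also $H^+\cap M=O(\varphi)$. The perfect group $\Omega(\varphi)=SO(\varphi)$ lies in the derived group of $H^+$, which is $\tL$. Hence it lies in $H$, and $\rho$ is trivial on it.

We claim that $H\cap M\le Z\times O(\varphi)$. An element of $H\cap M$ normalizes $Sp(W_0)$, so modulo $Z$ it is a pair $(\alpha,g)\in GL(U)\times Sp(W_0)$. It normalizes $O(\varphi)$, so $g\in O(\varphi)$, and therefore $\alpha$ normalizes $H^+$. Now $\alpha$ centralizes $Sp(W_0)$ and acts on $N/Z(N)$ by a scalar. This scalar preserves $W_0$, so it lies in $\F_q$, and it is $1$ only if $\alpha=1$. Suppose that $\alpha\neq1$. For an element $\nu g'$ of $H^+$, with $\nu\in N$ and $g'\in Sp(W_0)$, the commutator with $\alpha$ lies in $H^+\cap N=A$, which forces $\nu\in A$. Then $H^+$ contains $Sp(W_0)$, which is false. This proves the claim.

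Put $\tau=\Ind_{H\cap M}^M\rho$, which is contained in the restriction of $\Ind_H^P\rho$ to $M$. Choose an isometry which interchanges $U$ with the other isotropic line fixed by $M$, and is the identity on $W$. It conjugates $P$ to a subgroup meeting $P$ in $M$. It also centralizes $H\cap M$, so it fixes $\tau$. Its term in Mackey's formula gives $\langle\pi,\pi\rangle\ge\langle\tau,\tau\rangle$. Finally apply \eqref{norm} with $D=M/Z$ and $K=(H\cap M)/Z$. Since $|D|=(q-1)|GU_d(q)|\ge q^{d^2+1}/2$ and $|K|\le Cq^{d(d-1)/2}$, we obtain $\langle\tau,\tau\rangle\ge dq^{d+1}/C\ge nq^{n-1}/C$.
\end{proof}

\noindent\emph{Proof of Proposition \ref{unitary}.}
By a root subgroup of $G_0$ we mean the group of transvections along an isotropic line of $V_0$. All root subgroups are conjugate in $G_0$. We claim that at every point of $X^x$ the stabilizer contains a root subgroup which acts trivially on the fibre.

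In case (c) we can take $Z(N)$. In case (a) we have $x\in L$, so $V_0=(W_0^x\otimes\F)\perp V_1$. The dimension of $W_0^x$ is even, and so it is $2$. The subgroup $Sp(W_0^x)=SU_2(q)$ of $L$ contains a root subgroup of $G_0$. By Lemma \ref{exclude} there are no other cases.

By Frobenius reciprocity, every irreducible $G_0$-submodule of $E(x)$ therefore has a nonzero vector fixed by a root subgroup. But $x$ is inert, so by Lemmas \ref{bundle} and \ref{values} every irreducible representation of $G_0$ which is trivial on $-1$ occurs in $E(x)$.

If $\dim V_0=3$, take the cuspidal unipotent character of degree $q^2-q$. It is trivial on the centre and has the value $-q$ on transvections, so it has no such vector. If $\dim V_0=2$, each pair of distinct characters of the cyclic group of order $q+1$ gives a cuspidal character of degree $q-1$, whose central character is their product. Take the trivial character and a nontrivial character which is trivial on $-1$. Again there is no such vector, and we have a contradiction.\hfill$\Box$

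\section{Models}\label{models}
We can now state the main result.

\begin{thm}\label{main}
There are constants $c>0$ and $n_0$ such that, for every $n\ge n_0$ and every prime power $q$, every model of each of the groups
$$GU_n(q),\quad Sp_n(q),\quad CSp_n(q),\quad O^\epsilon_n(q),\quad SO^\epsilon_n(q),\quad CSO^\epsilon_n(q),$$
or of its quotient by the scalars, has rank at least $q^{cn}$. In particular, none of these groups has a monomial model.
\end{thm}
\begin{proof}
The quotients by the scalars are the groups $\Gamma/Z$, for which the statement is given by Propositions \ref{even}, \ref{odd} and \ref{unitary}. The rest follows from Lemma \ref{bundle}(1).
\end{proof}

\begin{cor}
There is a constant $r_0$ with the following properties.
\begin{enumerate}
\item Let $\mathbf G$ be a simple algebraic group of adjoint type and rank $r\ge r_0$, defined over $\F_q$. Then $\mathbf G(\F_q)$ has a monomial model if and only if $\mathbf G$ is split of type $A_r$.
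\item Let $\mathbf G$ be a connected reductive group over $\F_q$ with connected centre. If $\mathbf G(\F_q)$ has a monomial model, then every simple factor of $\mathbf G$ of rank at least $r_0$ is of type $A$, and is split over its field of definition.
\end{enumerate}
\end{cor}
\begin{proof}
In (1) the group $\mathbf G(\F_q)$ is either $PGL_{r+1}(q)$ or one of the quotients in Theorem \ref{main}. The group $PGL_{r+1}(q)$ has a monomial model by Klyachko's theorem and Lemma \ref{bundle}(1). In (2), Lang's theorem shows that $\mathbf G(\F_q)$ maps onto $\mathbf G_{\rm ad}(\F_q)$, which is a direct product of simple adjoint groups over extensions of $\F_q$. So (2) follows from (1).
\end{proof}

The next result shows that the hypothesis on the rank cannot be removed, even for large $q$.

\begin{prop}
If $q$ is even, then $Sp_4(q)$ has a monomial model.
\end{prop}
\begin{proof}
Since $Sp_4(2)\cong S_6$, we may assume that $q\ge4$. Let $\gamma$ be a graph automorphism, which interchanges the long and short root elements. The Gelfand--Graev character is monomial and multiplicity free. By the character table \cite{E}, the irreducible characters that it misses are the following:
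\begin{itemize}
\item the constituents of the permutation characters $1+\theta+\beta$ and $1+\theta+\beta^\gamma$ of the two maximal parabolic subgroups, where $\beta$ and $\beta^\gamma$ are the two characters of degree $q(q^2+1)/2$;
\item one character $\alpha$ of degree $q(q-1)^2/2$;
\item $q$ characters of degree $(q-1)(q^2+1)$;
\item $q-2$ characters of degree $(q+1)(q^2+1)$, each induced from a linear character of a maximal parabolic subgroup.
\end{itemize}

Put $d(g)=\dim\ker(g-1)$. By \cite[\S3]{GT}, for one of the two choices of $\beta$,
$$(-q)^{d}=\alpha+\beta+2(\zeta_1+\dots+\zeta_{q/2}),$$
where the $\zeta_i$ are distinct irreducible characters with the value $((-q)^{d(g)}-1)/(q+1)$ on unipotent elements $g$. This value is different on long and on short root elements. So the $\zeta_i$ and the $\zeta_i^\gamma$ are the $q$ characters of degree $(q-1)(q^2+1)$.

Let $\pi^\pm$ be the permutation characters on the cosets of $O_4^\pm(q)$. Their sum is $q^d$, and their difference has norm $2$; see \cite{FST}. The linear character of $O_4^\pm(q)$ with kernel $SO_4^\pm(q)$ is $(-1)^d$, so it induces to $\sigma^\pm=(-1)^d\pi^\pm$. Then $\sigma^++\sigma^-=(-q)^d$, and $\sigma^+-\sigma^-$ has norm $2$. Comparing degrees we find
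$$\sigma^-=\alpha+\sum_i\zeta_i,\qquad\sigma^+=\beta+\sum_i\zeta_i.$$
The required model is the sum of the Gelfand--Graev character, $\sigma^-$, $(\sigma^+)^\gamma$, the permutation character $1+\theta+\beta$, and the $q-2$ characters in the last item above.
\end{proof}

This construction uses the exceptional graph automorphism in an essential way. We expect that, for large $q$, it is the only addition to Klyachko's models.

\begin{conj}
Let $\mathbf G$ be a simple algebraic group of adjoint type over $\F_q$. Apart from finitely many groups, $\mathbf G(\F_q)$ has a monomial model only if it is isomorphic to some $PGL_n(q)$, or to $Sp_4(q)$ with $q$ even.
\end{conj}

\begin{thebibliography}{99}
\bibitem{APR} R. Adin, A. Postnikov and Y. Roichman, A Gelfand model for wreath products, Israel J. Math. 179 (2010), 381--402.
\bibitem{A} M. Aschbacher, On the maximal subgroups of the finite classical groups, Invent. Math. 76 (1984), 469--514.
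\bibitem{B} R. W. Baddeley, Models and involution models for wreath products and certain Weyl groups, J. London Math. Soc. 44 (1991), 55--74.
\bibitem{BGG} I. N. Bernstein, I. M. Gelfand and S. I. Gelfand, Models of representations of compact Lie groups, Funkcional. Anal. i Prilozen. 9 (1975), 61--62.
\bibitem{BHR} J. Bray, D. Holt and C. Roney-Dougal, The maximal subgroups of the low-dimensional finite classical groups, Cambridge University Press, 2013.
\bibitem{BG} D. Bump and D. Ginzburg, Generalized Frobenius--Schur numbers, J. Algebra 278 (2004), 294--313.
\bibitem{Ca} F. Caselli, Involutory reflection groups and their models, J. Algebra 324 (2010), 370--393.
\bibitem{Co} M. J. Collins, Modular analogues of Jordan's theorem for finite linear groups, J. Reine Angew. Math. 624 (2008), 143--171.
\bibitem{E} H. Enomoto, The characters of the finite symplectic group $Sp(4,q)$, $q=2^f$, Osaka J. Math. 9 (1972), 75--94.
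\bibitem{FT} W. Feit and J. Tits, Projective representations of minimum degree of group extensions, Canad. J. Math. 30 (1978), 1092--1102.
\bibitem{FG} J. Fulman and R. Guralnick, Bounds on the number and sizes of conjugacy classes in finite Chevalley groups with applications to derangements, Trans. Amer. Math. Soc. 364 (2012), 3023--3070.
\bibitem{FST} J. Fulman, J. Saxl and P. H. Tiep, Cycle indices for finite orthogonal groups of even characteristic, Trans. Amer. Math. Soc. 364 (2012), 2539--2566.
\bibitem{G} R. Gow, Real representations of the finite orthogonal and symplectic groups of odd characteristic, J. Algebra 96 (1985), 249--274.
\bibitem{GPPS} R. Guralnick, T. Penttila, C. Praeger and J. Saxl, Linear groups with orders having certain large prime divisors, Proc. London Math. Soc. 78 (1999), 167--214.
\bibitem{GT} R. Guralnick and P. H. Tiep, Cross characteristic representations of even characteristic symplectic groups, Trans. Amer. Math. Soc. 356 (2004), 4969--5023.
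\bibitem{IRS} N. F. J. Inglis, R. W. Richardson and J. Saxl, An explicit model for the complex representations of $S_n$, Arch. Math. 54 (1990), 258--259.
\bibitem{IS} N. F. J. Inglis and J. Saxl, An explicit model for the complex representations of the finite general linear groups, Arch. Math. 57 (1991), 424--431.
\bibitem{KM} N. Kawanaka and H. Matsuyama, A twisted version of the Frobenius--Schur indicator and multiplicity-free permutation representations, Hokkaido Math. J. 19 (1990), 495--508.
\bibitem{KL} P. Kleidman and M. Liebeck, The subgroup structure of the finite classical groups, Cambridge University Press, 1990.
\bibitem{K} A. A. Klyachko, Models for complex representations of the groups $GL(n,q)$, Mat. Sb. 120 (1983), 371--386.
\bibitem{LS} V. Landazuri and G. Seitz, On the minimal degrees of projective representations of the finite Chevalley groups, J. Algebra 32 (1974), 418--443.
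\bibitem{L} M. Liebeck, On the orders of maximal subgroups of the finite classical groups, Proc. London Math. Soc. 50 (1985), 426--446.
\bibitem{M} E. Marberg, Automorphisms and generalized involution models of finite complex reflection groups, J. Algebra 334 (2011), 295--320.
\bibitem{MZ1} E. Marberg and Y. Zhang, Gelfand $W$-graphs for classical Weyl groups, arXiv:2012.13868.
\bibitem{MZ2} E. Marberg and Y. Zhang, Perfect models for finite Coxeter groups, arXiv:2201.00748.
\bibitem{TaV} G. K. Taylor and C. R. Vinroot, On involutions and indicators of finite orthogonal groups, arXiv:1708.05246.
\bibitem{TV} N. Thiem and C. R. Vinroot, On the characteristic map of finite unitary groups, Adv. Math. 210 (2007), 707--732.
\bibitem{V1} C. R. Vinroot, Twisted Frobenius--Schur indicators of finite symplectic groups, J. Algebra 293 (2005), 279--311.
\bibitem{V2} C. R. Vinroot, Real representations of finite symplectic groups over fields of characteristic two, arXiv:1708.07176.
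\bibitem{V3} C. R. Vinroot, Totally orthogonal finite simple groups, arXiv:1811.05343.
\bibitem{Z} Y. Zhang, Quasiparabolic Gelfand models for finite irreducible Coxeter groups and their canonical Hecke structures, arXiv:2609.15235.
\end{thebibliography}
\end{document}
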